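\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Cor}{cor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
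\newtheorem{cons}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[A quadratic relation for Tits classes]{A quadratic relation for Tits classes and the division algebras of endomorphisms for exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study which division algebras occur as endomorphism algebras of irreducible representations of simple algebraic groups of a given type. We prove that the Tits class satisfies a quadratic relation in the fourth Galois cohomology. Consequently, the known conditions on the exponent, the index, and the corestriction do not suffice in any of the types $E_6$, $E_7$, and trialitarian $D_4$, already for products of two symbol algebras. Finally, we show that a biquaternion division algebra over a field containing a primitive fourth root of unity occurs in type $E_7$ if and only if it is cyclic.
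\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The endomorphisms of irreducible representations of reductive groups over an arbitrary field $F$ were studied by Borel and Tits in \cite[Section 12]{BT} and by Tits in \cite{Tits}. Let us recall the outcome for groups of inner type. Let $G_0$ be a split simply connected almost simple group with center $Z$, and set $\bar G_0=G_0/Z$. A class $\xi\in H^1(F,\bar G_0)$ defines an inner form $G_\xi$ of $G_0$. Its coboundary
\[t_\xi\in H^2(F,Z)\]
is called the Tits class. We ignore the sign in its usual definition, since it has no effect on our results.

\begin{thm}[\cite{Tits}; see also {\cite[Sections 27 and 31]{KMRT}}]\label{thm:Tits}
The irreducible representations $V_\lambda$ of $G_\xi$ over $F$ are parameterized by the dominant weights $\lambda$. The division algebra $\End_{G_\xi}(V_\lambda)$ is central, and its Brauer class is $(\lambda|_Z)_\ast t_\xi$ up to sign.
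\end{thm}

Central simple algebras in these Brauer classes are called the Tits algebras of $G_\xi$. Theorem \ref{thm:Tits} leaves us with the inverse problem of deciding which algebras arise in a given type. Two kinds of restrictions are well known. The Brauer classes satisfy the linear relations among the characters of $Z$, and their indices divide the dimensions of the corresponding representations of $G_0$. Merkurjev proved in \cite{Mer96} that the resulting bounds on the indices are attained.

The exceptional types with nontrivial center are $E_6$, $E_7$, and trialitarian $D_4$. In each of them, the Tits class amounts to a single Brauer class $\alpha$, and the restrictions read as follows.
\begin{itemize}
\item In inner type $E_6$, we have $3\alpha=0$, and the index of $\alpha$ divides $27$.
\item In type $E_7$, we have $2\alpha=0$, and the index of $\alpha$ divides $8$.
\item In trialitarian type $D_4$, the class $\alpha$ is defined over a cubic extension $L/F$ and is called the Allen invariant. We have $2\alpha=0$ and $\Cor_{L/F}\alpha=0$, and the index of $\alpha$ divides $8$.
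\end{itemize}

\begin{prob}\label{prob}
Does every Brauer class subject to these restrictions come from a group of the corresponding type?
\end{prob}

The answer is known to be affirmative for classes of prime index (see \cite[Section 6]{Tits} and \cite[Section 43]{KMRT}). To our knowledge, it was not known in the next case, that of products of two symbol algebras. The closest result is due to Qu\'eguiner-Mathieu and Tignol. In \cite{QT}, they studied which algebras of degree $12$ carry an orthogonal involution with trivial discriminant and trivial Clifford invariant, building on \cite{GQ}. Such involutions give certain isotropic groups of type $E_7$. They do not account for anisotropic ones.

In this paper, we show that there is a third kind of restriction, which is quadratic in $t_\xi$. Let $C$ be the quotient of the coweight lattice by the coroot lattice. Let $h^\vee$ be the dual Coxeter number, and $m$ be the largest divisor of $2h^\vee$ whose prime factors divide $|C|$. The sum of the squares of the positive roots defines a quadratic function $Q:C\to\bZ/m\bZ$. It gives rise to a cohomology operation
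\[P_Q:H^2(F,C)\to H^4(F,\bZ/m\bZ),\]
which is called the Pontryagin square. Our first main result is the following.

\begin{thm}[Theorem \ref{thm:main}]\label{thmA}
Suppose that $F$ contains a primitive $m$th root of unity, and also $\sqrt{-1}$ if $m$ is even. Identify $Z$ with $C$. Then we have $P_Q(t_\xi)=0$ for every $\xi\in H^1(F,\bar G_0)$.
\end{thm}

We have $m=3$ in type $E_6$, and $m=4$ in the types $E_7$ and $D_{2r}$. To write the relation down in the latter cases, suppose that $F$ contains a primitive fourth root of unity. If $\alpha=\sum_i\alpha_i\in H^2(F,\bZ/2\bZ)$ is a sum of classes of quaternion algebras, set
\[\gamma_2(\alpha)=\sum_{i<j}\alpha_i\cup\alpha_j\in H^4(F,\bZ/2\bZ).\]
This is the divided square of $\alpha$ (see \cite{Kahn,Vial}). Our second main result answers Problem \ref{prob}.

\begin{thm}[Corollaries \ref{cor:E6}, \ref{cor:E7}, \ref{cor:triality}, Examples \ref{ex:generic}, \ref{ex:triality}, Theorem \ref{thm:E7}]\label{thmB}
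\
\begin{enumerate}
\item Suppose that the characteristic of $F$ is not three. The class $\alpha$ attached to a group of inner type $E_6$ satisfies $\alpha\cup\alpha=0$ in $H^4(F,\mu_3^{\otimes2})$.
\item Suppose that $F$ contains a primitive fourth root of unity.
\begin{enumerate}
\item[(i)] The class $\alpha$ attached to a group of type $E_7$ satisfies $\gamma_2(\alpha)=0$.
\item[(ii)] A biquaternion division algebra is a Tits algebra of a group of type $E_7$ if and only if it is cyclic.
\item[(iii)] Any two conjugates of the Allen invariant of a trialitarian group have zero cup product over the Galois closure of $L/F$.
\end{enumerate}
\item Problem \ref{prob} has a negative answer in each of the three types. There are counterexamples of index $9$ in type $E_6$, and of index $4$ in the other two types.
\end{enumerate}
\end{thm}

The indices in (3) are the smallest possible. In type $D_{2r}$, Theorem \ref{thmA} adds a quadratic relation to the fundamental relations between an algebra with orthogonal involution and its Clifford algebra (Corollary \ref{cor:D}). Over fields containing a primitive fourth root of unity, we deduce a solution of the existence problem of \cite{QT} for algebras of index four in every degree congruent to $4$ modulo $8$ (Corollary \ref{cor:I3}).

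\begin{rem}
We do not characterize the algebras which occur in all indices. In type $E_7$, we show that the relation $\gamma_2(\alpha)=0$ is no longer sufficient in index $8$ (Proposition \ref{prop:index8}). In type $E_6$, we show that all cyclic algebras of degree $9$ and exponent $3$ occur (Proposition \ref{prop:E6cyclic}). We do not know whether $\alpha\cup\alpha=0$ is sufficient in index $9$.
\end{rem}

Let us explain the proof of Theorem \ref{thmA}. On the complex classifying space of $\bar G_0$, the Pontryagin square of the universal Tits class is congruent to a second Chern class up to sign. Over a cyclotomic field, this congruence holds up to an error term which is additive in the Tits class. Since Chern classes vanish over a field, it remains to remove the error term. For this, we realize every symbol as a Tits class and apply the Merkurjev--Suslin theorem.

\begin{rem}
The topological congruence is not new. It goes back to \cite{DW} for special orthogonal groups and to \cite{Wood} for projective unitary groups. For general groups, it is known in gauge theory as the fractional part of the instanton number (\cite{Wit}). The use of second Chern classes on classifying varieties is modeled on the theory of invariants of degree three in \cite{GMS,Mer16}. Our contributions are the resulting exact relation in Galois cohomology and its application to Problem \ref{prob}.
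\end{rem}

\section{Notation}\label{sec:notation}

Let $F$ be a field, $F^{\sep}$ be its separable closure, and $\Gamma$ be its absolute Galois group. We write the Brauer group additively. If $n$ is invertible in $F$, we identify $H^2(F,\mu_n)$ with the $n$-torsion subgroup of $\Br(F)$. The quaternion algebra attached to $a,b\in F^\times$ is denoted by $(a,b)$. For a central simple algebra $A$, we write $[A]$ for its class and $\SB(A)$ for its Severi--Brauer variety.

Let $G_0$, $Z$, and $\bar G_0$ be as in Section \ref{sec:intro}. We always assume that $|C|$ is invertible in $F$. We say that an element of $H^2(F,Z)$ is a Tits class if it is equal to $t_\xi$ for some $\xi\in H^1(F,\bar G_0)$.

Fix a split maximal torus $T_0\subset G_0$ and a positive system $\Delta^+$. Let $W$ be the Weyl group. Let $Y\subset\bar Y$ be the cocharacter lattices of $T_0$ and $T_0/Z$ respectively, so that $C=\bar Y/Y$. Let $q$ be the $W$-invariant quadratic form which takes the value $1$ on the short coroots. We have
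\begin{equation}\label{eq:Killing}
\sum_{\beta\in\Delta^+}\langle\beta,y\rangle^2=2h^\vee q(y)\qquad(y\in\bar Y).
\end{equation}
The form $q$ is integral on $Y$. Its polar form is integral on $Y\times\bar Y$, since its value at $(\beta^\vee,y)$ is $q(\beta^\vee)\langle\beta,y\rangle$. Define $m$ as in Section \ref{sec:intro}, and set $\Lambda=\bZ/m\bZ$. Then \eqref{eq:Killing} descends to a function
\[Q:C\to\Lambda.\]
An inspection of the root systems shows that $m$ annihilates $C$.

\begin{ass}\label{ass}
The field $F$ contains a primitive $m$th root of unity $\zeta$, which we fix. If $m$ is even, $F$ also contains $\sqrt{-1}$.
\end{ass}

Under this assumption, we identify $\mu_m$ with $\Lambda$. We identify $C$ with $Z$ by
\[y+Y\mapsto(my)(\zeta).\]
For $a\in F^\times$, let $\kappa_a\in H^1(F,\Lambda)$ denote the Kummer character. An element of $H^2(F,\Lambda)$ of the form $\kappa_a\cup\kappa_b$ is called a symbol. For $s\in H^2(F,\Lambda)$ and $c\in C$, let $s\otimes c\in H^2(F,C)$ denote the image of $s$ under the map $\Lambda\to C;\ 1\mapsto c$.

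\section{Squares and symbols}

\subsection{Preliminaries}

Let $M$ be an abelian group. A map $R:M\to\Lambda$ is called a quadratic function if $R(-x)=R(x)$ and
\[B_R(x,y)=R(x+y)-R(x)-R(y)\]
is biadditive. Each $x\in M$ defines a map $K(\bZ,2)\to K(M,2)$ of Eilenberg--Mac Lane spaces. Since $H^4(K(\bZ,2),\Lambda)=\Lambda$, a class in $H^4(K(M,2),\Lambda)$ defines a function $M\to\Lambda$ by pullback.

\begin{prop}[\cite{Whi,EM}]\label{prop:EM}
This assignment is an isomorphism from $H^4(K(M,2),\Lambda)$ onto the group of quadratic functions $M\to\Lambda$. Moreover, we have $H_3(K(M,2),\bZ)=0$.
\end{prop}

\begin{cons}
By Proposition \ref{prop:EM}, a quadratic function $R$ gives a natural operation
\[P_R:H^2(-,M)\to H^4(-,\Lambda)\]
on simplicial sets. The \'etale cohomology of a noetherian scheme with constant coefficients is the cohomology of its \'etale homotopy type (\cite[Section 9]{AM}). Hence $P_R$ also acts on \'etale cohomology, and in particular on Galois cohomology. It commutes with pullbacks, and with the comparison isomorphisms for complex varieties if $M$ is finite. We note that $P_R(-t)=P_R(t)$.
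\end{cons}

\begin{lem}\label{lem:formula}
Suppose that Assumption \ref{ass} holds.
\begin{enumerate}
\item Every $t\in H^2(F,C)$ can be written as $t=\sum_{i=1}^r s_i\otimes c_i$ with symbols $s_i$ and $c_i\in C$.
\item For such an expression, we have
\[P_Q(t)=\sum_{i<j}B_Q(c_i,c_j)\,s_i\cup s_j.\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows by applying the Merkurjev--Suslin theorem \cite{MS} to the cyclic summands of $C$.

For (2), pull $Q$ back by $\Lambda^r\to C;\ (x_i)\mapsto\sum_ix_ic_i$. We obtain the polynomial
\[\sum_iQ(c_i)x_i^2+\sum_{i<j}B_Q(c_i,c_j)x_ix_j.\]
In view of Proposition \ref{prop:EM}, the corresponding operation is the same polynomial in cup products. It therefore suffices to prove $s\cup s=0$ for a symbol $s=\kappa_a\cup\kappa_b$.

The identity $\kappa_a\cup\kappa_a=\kappa_a\cup\kappa_{-1}$ shows that $s\cup s$ is a multiple of $\kappa_{-1}\cup\kappa_{-1}$. If $m$ is odd, we have $\kappa_{-1}=0$. If $m$ is even, we have
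\[\kappa_{-1}\cup\kappa_{-1}=\kappa_{\sqrt{-1}}\cup2\kappa_{-1}=0.\qedhere\]
\end{proof}

\begin{lem}\label{lem:injective}
Suppose that $F$ contains a primitive fourth root of unity. Then the inclusion $\bZ/2\bZ\to\bZ/4\bZ$ induces an injective map
\[\iota:H^4(F,\bZ/2\bZ)\to H^4(F,\bZ/4\bZ).\]
\end{lem}

\begin{proof}
The group $H^3(F,\bZ/2\bZ)$ is generated by cup products of Kummer characters (\cite{Voe}). These lift to $H^3(F,\bZ/4\bZ)$. Hence the connecting map $H^3(F,\bZ/2\bZ)\to H^4(F,\bZ/2\bZ)$ is zero.
\end{proof}

We remark that if $\bar x$ denotes the reduction of $x\in H^4(F,\bZ/4\bZ)$ modulo $2$, then $\iota(\bar x)=2x$.

\subsection{Realization of symbols}

Let $\varphi:\Gamma\to W$ be a continuous homomorphism, and $T_\varphi$ be the twist of $T_0$ by $\varphi$. Since $W$ acts trivially on $Z$, we have an exact sequence
\begin{equation}\label{eq:torus}
1\to Z\to T_\varphi\to T_\varphi/Z\to1.
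\end{equation}

\begin{lem}\label{lem:torus}
Every element of the kernel of $H^2(F,Z)\to H^2(F,T_\varphi)$ is a Tits class.
\end{lem}

\begin{proof}
By a theorem of Gille and Raghunathan, the split group $G_0$ has a maximal torus of every type $\varphi$ (\cite{Gil,Rag}). That is, there is an embedding $T_\varphi\hookrightarrow G_0$ over $F$ which is conjugate over $F^{\sep}$ to the inclusion of $T_0$. In particular, it is the identity on $Z$.

An element of the kernel is the coboundary of a class in $H^1(F,T_\varphi/Z)$. Take the image of this class in $H^1(F,\bar G_0)$ for $\xi$.
\end{proof}

\begin{prop}\label{prop:symbol}
Suppose that Assumption \ref{ass} holds. Then $s\otimes c$ is a Tits class for every symbol $s$ and every $c\in C$.
\end{prop}

\begin{proof}
Write $s=\kappa_b\cup\kappa_a$. The stabilizer of the fundamental alcove in $\bar Y\rtimes W$ maps isomorphically onto $C$ (\cite[Chapter VI, \S2.3]{Bou}). Hence the homomorphism $\Gamma\to C;\ \sigma\mapsto\kappa_a(\sigma)c$ lifts to a continuous homomorphism
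\[\Gamma\to\bar Y\rtimes W;\ \sigma\mapsto(u_\sigma,\varphi(\sigma)).\]
We thus have
\[u_{\sigma\tau}=u_\sigma+\varphi(\sigma)u_\tau,\qquad u_\sigma+Y=\kappa_a(\sigma)c.\]
It follows that $\sigma\mapsto u_\sigma(b)$ is a $1$-cocycle with values in $T_\varphi/Z$.

Choose $b'\in F^{\sep}$ with $(b')^m=b$. Since $mu_\sigma\in Y$, we can lift $u_\sigma(b)$ to
\[g_\sigma=(mu_\sigma)(b')\in T_\varphi(F^{\sep}).\]
Then we get
\[g_\sigma\,\sigma(g_\tau)\,g_{\sigma\tau}^{-1}
=(m\varphi(\sigma)u_\tau)\bigl(\sigma(b')/b'\bigr)
=(m\varphi(\sigma)u_\tau)\bigl(\zeta^{\kappa_b(\sigma)}\bigr).\]
The right hand side corresponds to $\kappa_b(\sigma)\kappa_a(\tau)c\in C$. Therefore $s\otimes c$ is a coboundary for \eqref{eq:torus}, and Lemma \ref{lem:torus} applies.
\end{proof}

\section{Computation of $P_Q(t_\xi)$}\label{sec:main}

This section is devoted to the proof of the following result.

\begin{thm}\label{thm:main}
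Suppose that Assumption \ref{ass} holds. Then we have $P_Q(t_\xi)=0$ for every $\xi\in H^1(F,\bar G_0)$.
\end{thm}

\subsection{Complex case}

Let $BG$ and $B\bar G$ be the topological classifying spaces of $G_0(\bC)$ and $\bar G_0(\bC)$ respectively. We have a fibration
\begin{equation}\label{eq:fibration}
BG\to B\bar G\to K(C,2).
\end{equation}
The second map classifies the obstruction $t\in H^2(B\bar G,C)$ to lifting the universal bundle to $G_0(\bC)$. Let $c_2\in H^4(B\bar G,\Lambda)$ be the second Chern class of the adjoint bundle modulo $m$. We include a proof of the known congruence for the reader's convenience.

\begin{lem}\label{lem:topology}
\
\begin{enumerate}
\item The groups $H_1(B\bar G,\bZ)$ and $H_3(B\bar G,\bZ)$ vanish, and $t$ induces an isomorphism $H_2(B\bar G,\bZ)\cong C$.
\item We have $P_Q(t)+c_2=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $BG$ is $3$-connected. Hence the Serre spectral sequence of \eqref{eq:fibration} and Proposition \ref{prop:EM} give (1). The spectral sequence also gives an exact sequence
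\[0\to H^4(K(C,2),\Lambda)\to H^4(B\bar G,\Lambda)\to H^4(BG,\Lambda).\]

Restriction to the maximal torus identifies $H^4(BG,\bZ)$ with $\bZ q$. The integral second Chern class of the adjoint bundle restricts to
\[-\sum_{\beta\in\Delta^+}\beta^2=-2h^\vee q.\]
Since $m$ divides $2h^\vee$, the class $c_2$ vanishes on $BG$. We thus have $-c_2=P_R(t)$ for a quadratic function $R$ on $C$.

To determine $R$, pull this equality back to $B\bC^\times=K(\bZ,2)$ by a cocharacter $y\in\bar Y$. We obtain
\[R(y+Y)=\sum_{\beta\in\Delta^+}\langle\beta,y\rangle^2=Q(y+Y)\]
in $\Lambda$. This shows (2).
\end{proof}

\subsection{Descent to a cyclotomic field}

Let $k\subset\bC$ be the field generated by $\zeta=\exp(2\pi\sqrt{-1}/m)$, and also by $\sqrt{-1}$ if $m$ is even.

\begin{cons}[{\cite{Tot}, \cite[Part I, Section 5]{GMS}}]\label{cons:X}
Choose a representation $V$ of $\bar G_0$ over $k$ and an invariant open subset $U\subset V$ such that
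\begin{enumerate}
\item[(i)] $V\setminus U$ has codimension at least three, and
\item[(ii)] $U$ is a $\bar G_0$-torsor over a smooth variety $X$.
\end{enumerate}
Every $\bar G_0$-torsor over a field $F\supset k$ is a fiber of $U\to X$ at an $F$-point. Since $U(\bC)$ is $4$-connected, the classifying map $X(\bC)\to B\bar G$ induces isomorphisms on homology and cohomology in degrees at most four.

Let $t_X\in H^2(X,C)$ be the coboundary of the torsor $U$. Let $c_{2,X}\in H^4(X,\Lambda)$ be the \'etale second Chern class of its adjoint bundle.
\end{cons}

Set $D=\RHom_{\bZ}(C,\Lambda)$, and regard it as a constant complex of \'etale sheaves. For any $k$-scheme $S$, the evaluation map $D\otimes^{\mathbf L}_{\bZ}C\to\Lambda$ gives a biadditive pairing
\[\cup:H^2(k,D)\times H^2(S,C)\to H^4(S,\Lambda),\]
which is natural in $S$.

\begin{prop}\label{prop:error}
There exist $e_0\in H^4(k,\Lambda)$ and $e\in H^2(k,D)$ such that
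\[P_Q(t_X)+c_{2,X}=e_0+e\cup t_X\]
in $H^4(X,\Lambda)$.
\end{prop}

\begin{proof}
Let $f:X\to\Spec k$ be the structure morphism. The unit and the cup product with $t_X$ define a morphism
\begin{equation}\label{eq:truncation}
\Lambda\oplus D[-2]\to Rf_\ast\Lambda
\end{equation}
in the derived category of \'etale sheaves of abelian groups on $\Spec k$.

The cohomology groups of the source are $\Lambda$, $\Hom(C,\Lambda)$, and $\Ext^1(C,\Lambda)$ in degrees $0$, $2$, and $3$ respectively. They vanish in the other degrees. By Lemma \ref{lem:topology} (1), the comparison theorem, and the universal coefficient theorem, \eqref{eq:truncation} induces isomorphisms on the geometric stalks of cohomology in degrees at most three. Hence it identifies $\Lambda\oplus D[-2]$ with $\tau_{\leq3}Rf_\ast\Lambda$. The truncation triangle now gives an exact sequence
\[H^4(k,\Lambda)\oplus H^2(k,D)\to H^4(X,\Lambda)\to H^4(X\otimes_kk^{\sep},\Lambda),\]
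whose first map is $(e_0,e)\mapsto e_0+e\cup t_X$.

By Lemma \ref{lem:topology} (2), the second map annihilates $P_Q(t_X)+c_{2,X}$. This completes the proof.
\end{proof}

\subsection{General case}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first assume that the characteristic of $F$ is zero. Embed $k$ into $F$ compatibly with $\zeta$. Chern classes vanish over a field, since every vector bundle is trivial there. Hence Construction \ref{cons:X} and Proposition \ref{prop:error} imply
\begin{equation}\label{eq:additive}
P_Q(t_\xi)=(e_0)_F+e\cup t_\xi
\end{equation}
for all $\xi\in H^1(F,\bar G_0)$. The trivial torsor shows $(e_0)_F=0$.

Let $s$ be a symbol, and $c\in C$. By Proposition \ref{prop:symbol}, we may apply \eqref{eq:additive} to $s\otimes c$. Lemma \ref{lem:formula} (2) then gives
\[e\cup(s\otimes c)=P_Q(s\otimes c)=0.\]
These elements generate $H^2(F,C)$ by Lemma \ref{lem:formula} (1). Therefore the additive map $e\cup(-)$ vanishes on $H^2(F,C)$. The assertion now follows from \eqref{eq:additive}.

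Suppose next that $F$ has positive characteristic. Choose a complete discrete valuation ring $\mathcal O$ with residue field $F$ and fraction field $K$ of characteristic zero. The roots of unity in Assumption \ref{ass} lift to $\mathcal O$. Since $\bar G_0$ is smooth, $\xi$ lifts to a torsor $\tilde\xi$ over $\mathcal O$ (\cite[Expos\'e XXIV, Proposition 8.1]{SGA3}). Since $m$ is invertible in $\mathcal O$, the map
\[H^4(F,\Lambda)\cong H^4(\mathcal O,\Lambda)\to H^4(K,\Lambda)\]
is injective (\cite[Part I, Section 7]{GMS}). It sends $P_Q(t_\xi)$ to the square of the Tits class of $\tilde\xi_K$, which is zero by the previous case.
\end{proof}

\section{Classical case}

Throughout this section, assume that $F$ contains a primitive fourth root of unity. Let $(A,\sigma)$ be a central simple algebra of degree $2n$ with an orthogonal involution of trivial discriminant, where $n\geq4$ is even. Its Clifford algebra is a product $C_+\times C_-$ of two central simple algebras.

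After labeling these factors, $(A,\sigma)$ defines a class $\xi\in H^1(F,\bar G_0)$ for $G_0=\Spin_{2n}$. The vector character and the two half-spin characters of $Z$ send $t_\xi$ to $[A]$, $[C_+]$, and $[C_-]$ respectively (\cite[Sections 27 and 31]{KMRT}). In particular, we have the fundamental relation $[C_+]+[C_-]=[A]$.

\begin{cor}\label{cor:D}
\
\begin{enumerate}
\item If $n\equiv0\pmod4$, we have $[C_+]\cup[C_-]=0$ in $H^4(F,\bZ/2\bZ)$.
\item If $n\equiv2\pmod4$, we have $\gamma_2([C_+])=\gamma_2([C_-])$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $2h^\vee=4(n-1)$ and $m=4$. Let $c_\pm\in C$ be the classes of the coweights $\frac12(1,\ldots,1,\pm1)$. Then \eqref{eq:Killing} gives
\[Q(c_\pm)=\frac{n(n-1)}2,\qquad Q(c_++c_-)=2(n-1).\]
We thus obtain $B_Q(c_\pm,c_\pm)=n$ and $B_Q(c_+,c_-)=n+2$ in $\bZ/4\bZ$.

Let $x_\pm\in H^2(F,\bZ/2\bZ)$ be the coordinates of $t_\xi$ with respect to the basis $c_\pm$. The vector character is nontrivial on both $c_+$ and $c_-$. Hence the half-spin characters are the two coordinate functions, so that $\{x_+,x_-\}=\{[C_+],[C_-]\}$. Lemma \ref{lem:formula} implies
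\[P_Q(t_\xi)=\iota\Bigl(\frac n2\bigl(\gamma_2(x_+)+\gamma_2(x_-)\bigr)+\Bigl(\frac n2+1\Bigr)x_+\cup x_-\Bigr).\]
The assertions follow from Theorem \ref{thm:main} and Lemma \ref{lem:injective}.
\end{proof}

\begin{rem}
In case (1), the relation is equivalent to $[A]\cup[C_+]=0$. It is vacuous if $A$ is split. This agrees with Merkurjev's theorem that every Brauer class of exponent two is the Clifford invariant of a quadratic form.
\end{rem}

\section{Exceptional case I}

In this section, we prove the necessary conditions of Theorem \ref{thmB} and give the counterexamples to Problem \ref{prob}. In the types $E_6$ and $E_7$, we identify $Z$ with $\mu_3$ and $\mu_2$ respectively, and we regard Tits classes as Brauer classes.

\subsection{Types $E_6$ and $E_7$}

\begin{cor}\label{cor:E6}
Suppose that the characteristic of $F$ is not three. Then every Tits class $\alpha$ of type $E_6$ satisfies $\alpha\cup\alpha=0$ in $H^4(F,\mu_3^{\otimes2})$.
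\end{cor}

\begin{proof}
We have $2h^\vee=24$ and $m=3$. Since $[F(\mu_3):F]$ is prime to three, we may suppose that Assumption \ref{ass} holds. A minuscule fundamental coweight takes the value $1$ on $16$ positive roots and vanishes on the others. Hence $Q$ is the function $x\mapsto x^2$ on $C\cong\bZ/3\bZ$, and $P_Q$ is the cup square. Apply Theorem \ref{thm:main}.
\end{proof}

For a group of outer type $E_6$, this applies over the quadratic extension on which its Tits algebras are defined.

\begin{cor}\label{cor:E7}
Suppose that $F$ contains a primitive fourth root of unity. Then every Tits class $\alpha$ of type $E_7$ satisfies $\gamma_2(\alpha)=0$.
\end{cor}

\begin{proof}
We have $2h^\vee=36$ and $m=4$. The minuscule fundamental coweight takes the value $1$ on $27$ positive roots and vanishes on the others. Hence the generator $c$ of $C$ satisfies $Q(c)=3$ and $B_Q(c,c)=2$. Lemma \ref{lem:formula} implies $P_Q(\alpha)=\iota(\gamma_2(\alpha))$. Apply Theorem \ref{thm:main} and Lemma \ref{lem:injective}.
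\end{proof}

\begin{ex}\label{ex:generic}
Put $F=\bC((x_1))\cdots((x_r))$. Set $p=3$ in type $E_6$, and $p=2$ in type $E_7$. The ring $H^\ast(F,\bZ/p\bZ)$ is the exterior algebra on the Kummer characters of $x_1,\ldots,x_r$. Every $\alpha\in H^2(F,\bZ/p\bZ)$ can be written as
\[\alpha=v_1\wedge v_2+\cdots+v_{2l-1}\wedge v_{2l}\]
with linearly independent $v_i$. The class $\alpha\cup\alpha$ for $p=3$ (resp.~$\gamma_2(\alpha)$ for $p=2$) vanishes if and only if $l\leq1$. In view of Proposition \ref{prop:symbol}, the Tits classes over this field are exactly the classes of symbol algebras of degree $p$.

In particular, the division algebra
\[(x_1,x_2)_p\otimes(x_3,x_4)_p\]
of exponent $p$ and index $p^2$ is not a Tits algebra of the given type, where $(-,-)_p$ denotes the symbol algebra of degree $p$. The same is then true over the subfield $\bC(x_1,\ldots,x_4)$.
\end{ex}

\subsection{Trialitarian case}

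\begin{cor}\label{cor:triality}
Suppose that $F$ contains a primitive fourth root of unity. Let $G$ be a trialitarian group with cubic extension $L/F$, and $M$ be the Galois closure of $L/F$. Let $\alpha_1,\alpha_2,\alpha_3\in\Br(M)$ be the images of the Allen invariant under the three embeddings of $L$ into $M$. Then we have $\alpha_i\cup\alpha_j=0$ in $H^4(M,\bZ/2\bZ)$ for all $i,j$.
\end{cor}

\begin{proof}
The group $G\otimes_FM$ is of inner type $D_4$, and the $\alpha_i$ are its three classes $[A]$, $[C_+]$, $[C_-]$ (\cite[Sections 43 and 44]{KMRT}). Cup squares vanish in $H^4(M,\bZ/2\bZ)$ by the proof of Lemma \ref{lem:formula}. Since $\alpha_1+\alpha_2+\alpha_3=0$, the assertion follows from Corollary \ref{cor:D} (1).
\end{proof}

\begin{ex}\label{ex:triality}
Put $L=\bC(x_1,y_1,x_2,y_2,x_3,y_3)$. Let $\sigma$ permute the indices cyclically, and set $F=L^\sigma$. Write $\beta_i=[(x_i,y_i)]$ and $\alpha=\beta_1+\beta_2$. Then $\alpha$ has exponent two and index four. We also have
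\[\Cor_{L/F}\alpha=2\Cor_{L/F}\beta_1=0.\]
On the other hand, the class
\[\alpha\cup{}^\sigma\alpha=\beta_1\cup\beta_2+\beta_1\cup\beta_3+\beta_2\cup\beta_3\]
is nonzero, as we see over the field of iterated Laurent series. Hence $\alpha$ is not an Allen invariant.
\end{ex}

\section{Exceptional case II}

We now turn to the converse direction.

\subsection{Type $E_7$ in index four}

\begin{thm}\label{thm:E7}
Suppose that $F$ contains a primitive fourth root of unity. For a biquaternion division algebra $A$ over $F$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $[A]$ is a Tits class of type $E_7$;
\item[(b)] $\gamma_2([A])=0$;
\item[(c)] $A$ is cyclic;
\item[(d)] $M_3(A)$ has an orthogonal involution of trivial discriminant whose Clifford algebra has a split factor;
\item[(e)] $[A]$ is the Tits class of an isotropic group of type $E_7$.
\end{enumerate}
\end{thm}

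We use the following two known results.

\begin{prop}[\cite{LLT,RST}]\label{prop:RST}
Suppose that $F$ contains a primitive fourth root of unity. A biquaternion algebra $Q_1\otimes Q_2$ is cyclic if and only if its trace form is hyperbolic. This form is the tensor product of the norm forms of $Q_1$ and $Q_2$.
\end{prop}

\begin{prop}[\cite{Tao}]\label{prop:Tao}
Suppose that the characteristic of $F$ is not two. For $i=1,2$, let $(A_i,\sigma_i)$ be a central simple algebra of degree congruent to $2$ modulo $4$ with an orthogonal involution of discriminant $d_i$. Then $\sigma_1\otimes\sigma_2$ has trivial discriminant. The factors of its Clifford algebra have the classes $[(d_1,d_2)]+[A_1]$ and $[(d_1,d_2)]+[A_2]$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:E7}]
The implication (e) $\Rightarrow$ (a) is clear, and (a) $\Rightarrow$ (b) is Corollary \ref{cor:E7}.

Write $A=Q_1\otimes Q_2$. Then $\gamma_2([A])=[Q_1]\cup[Q_2]$ is the cohomological invariant of the $4$-fold Pfister form in Proposition \ref{prop:RST}. A Pfister form is hyperbolic if and only if its invariant vanishes (\cite{Voe,OVV}). This proves (b) $\Rightarrow$ (c).

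We next prove (c) $\Rightarrow$ (d) by the tensor product construction of \cite{GQ,QT}. By Kummer theory, $A$ is generated by elements $u,v$ with
\[u^4=a\in F^\times,\qquad v^4=b\in F^\times,\qquad uv=\sqrt{-1}\,vu.\]
We have $[(a,b)]=2[A]=0$. The elements $u^2$ and $v^2$ commute, and they generate a maximal subfield $F(\sqrt a,\sqrt b)$. Since $A$ has exponent two, Albert's theorem on biquadratic splitting fields (\cite[Chapter XI]{Alb}; see also \cite{LLT}) allows us to assume
\[Q_1=(a,x),\qquad Q_2=(b,y)\]
for some $x,y\in F^\times$.

Let $i,j$ be standard generators of $Q_1$ with $i^2=a$. Since $(a,b)$ is split, there exists $z\in F(i)$ with $\Nrd(z)=b$. The quaternions $i$, $j$, and $zij$ are pure. Let $\sigma_1$ be the orthogonal involution of $M_3(Q_1)$ adjoint to the skew-hermitian form $\langle i,j,zij\rangle$. Since $-1$ is a square, its discriminant is
\[\Nrd(i)\Nrd(j)\Nrd(zij)\equiv b\pmod{(F^\times)^2}.\]
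Choose an orthogonal involution $\sigma_2$ of $Q_2$ of discriminant $y$. By Proposition \ref{prop:Tao}, the Clifford algebra of $\sigma_1\otimes\sigma_2$ has factors of the classes
\[[(b,y)]+[Q_1]=[A],\qquad[(b,y)]+[Q_2]=0.\]
This shows (d).

Finally, assume (d). Let $G_0$ be of type $E_7$. Let $H\cong\Spin_{12}$ be the derived subgroup of the standard Levi subgroup of type $D_6$, and $Z_H$ be its center. In the numbering of \cite{Bou}, $Z$ is generated by $(\alpha_2^\vee+\alpha_5^\vee+\alpha_7^\vee)(-1)$, so that $Z\subset Z_H$. This generator acts by $-1$ on the $56$-dimensional representation, whose restriction to $H$ contains the vector representation. Hence the vector character of $Z_H$ is nontrivial on $Z$. It follows that $Z$ is the kernel of one of the half-spin characters.

Label the factors of the Clifford algebra in (d) so that this character corresponds to the split factor. We obtain a class in $H^1(F,H/Z_H)$ whose coboundary vanishes in $H^2(F,Z_H/Z)$. It therefore lifts to $\eta\in H^1(F,H/Z)$. Applying the vector character, we see that the coboundary of $\eta$ in $H^2(F,Z)$ is $[A]$.

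Let $\xi\in H^1(F,\bar G_0)$ be the image of $\eta$. Then we have $t_\xi=[A]$. Moreover, $G_\xi$ is isotropic since $H$ centralizes a nontrivial split torus. This proves (e).
\end{proof}

\begin{cor}\label{cor:I3}
Let $F$ and $A$ be as in Theorem \ref{thm:E7}, and $r$ be an odd positive integer. Then $M_r(A)$ has an orthogonal involution of trivial discriminant whose Clifford algebra has a split factor if and only if $r\geq3$ and $A$ is cyclic.
\end{cor}

\begin{proof}
Suppose that such an involution exists. Then the two factors have the classes $0$ and $[A]$. This is impossible for $r=1$, where both factors are quaternion algebras. For $r\geq3$, Corollary \ref{cor:D} (2) gives $\gamma_2([A])=0$. Hence $A$ is cyclic by Theorem \ref{thm:E7}.

The converse for $r=3$ is contained in Theorem \ref{thm:E7}. For larger $r$, add hyperbolic planes to the corresponding hermitian form over $A$. This changes neither the discriminant nor the unordered pair of Brauer classes of the factors (\cite{Dej}).
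\end{proof}

\subsection{Type $E_7$ in index eight}

We show that the equivalence of (a) and (b) in Theorem \ref{thm:E7} does not extend to the maximal index. The next lemma is a standard application of Weyl group orbits of odd length.

\begin{lem}\label{lem:odd}
Suppose that the characteristic of $F$ is not two. Then a Tits class of type $E_7$ becomes a sum of three classes of quaternion algebras over an extension of odd degree.
\end{lem}

\begin{proof}
Choose a maximal torus of $G_\xi$. There are $63$ pairs of opposite roots, so that $\Gamma$ has an orbit of odd length on them. After an extension of odd degree, we may assume that a pair $\{\pm\beta\}$ is stable.

The roots $\pm\beta$ and the roots orthogonal to $\beta$ generate a subgroup of type $A_1+D_6$ over $F$. It is of inner type, since the stabilizer of $\{\pm\beta\}$ in $W$ is its Weyl group. Hence its simply connected cover is $\SL_1(Q')\times\Spin(B,\sigma)$, where $Q'$ is a quaternion algebra and $B$ has degree $12$.

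Let $G_\xi\to\GL_1(A')$ be the form of the $56$-dimensional representation. Over $F^{\sep}$, its restriction to this cover is the sum of two irreducible representations, of dimensions $2\cdot12$ and $32$. The projection $\epsilon$ onto the first one is $\Gamma$-invariant. It therefore lies in $A'$, and we have $\epsilon A'\epsilon\cong Q'\otimes B$.

The exponent of $B$ divides two, so that its index divides four. By Albert's theorem (\cite[(16.1)]{KMRT}), $[B]$ is a sum of two classes of quaternion algebras. This completes the proof.
\end{proof}

\begin{prop}\label{prop:index8}
There exist a field $F\supset\bC$ and a division algebra $A$ over $F$ of degree eight and exponent two such that $\gamma_2([A])=0$ and that $[A]$ is not a Tits class of type $E_7$.
\end{prop}

\begin{proof}
We use the following results.
\begin{enumerate}
\item[(i)] Over a suitable extension of $\bC$, there is a division algebra $A$ of degree eight and exponent two such that $\CH^2(\SB(A))$ has an element of order two. For a decomposable division algebra of prime exponent, this group is torsion-free (\cite[Section 5]{Kar}).
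\item[(ii)] If $\psi$ is a nondegenerate quadratic form of dimension greater than eight, then the map $\CH^2(\SB(A))\to\CH^2(\SB(A_{F(\psi)}))$ is injective (Merkurjev's appendix to \cite{Bar}).
\item[(iii)] A central division algebra remains a division algebra over the function field of a quadratic form in $I^3$ (\cite{Mer91}).
\end{enumerate}
Take $A$ as in (i). The class $\gamma_2([A])$ is a finite sum of invariants of $4$-fold Pfister forms. Pass successively to the function fields of these forms to obtain $\gamma_2([A])=0$. By (ii) and (iii), $A$ is still a division algebra, and $\CH^2(\SB(A))$ still has an element of order two.

These two properties persist over every extension of odd degree by the transfer argument. In view of (i), $A$ is indecomposable over every such extension. The assertion now follows from Lemma \ref{lem:odd}.
\end{proof}

\subsection{Type $E_6$ in index nine}

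Finally, we give the analog of the implication (c) $\Rightarrow$ (a) of Theorem \ref{thm:E7}.

\begin{prop}\label{prop:E6cyclic}
Suppose that the characteristic of $F$ is not three. If $\alpha\in H^2(F,\mu_3)$ is split by a cyclic extension $K/F$ of degree nine, then $\alpha$ is a Tits class of type $E_6$.
\end{prop}

\begin{proof}
Choose $w\in W$ of order nine. Its characteristic polynomial on the lattice $Y$ of rank six is the ninth cyclotomic polynomial $\Phi_9$. Let $\varphi:\Gamma\to\langle w\rangle$ be a surjection corresponding to $K$. Since $\Phi_9(1)=3$, the subgroup $Z\subset T_\varphi$ is the kernel of the endomorphism $w-1$.

Let $L$ be the cubic subextension of $K/F$, and $S$ be the norm one torus of $K/L$. The cocharacter lattices of $T_\varphi$ and $\Res_{L/F}S$ are both torsion-free of rank one over the principal ideal domain $\bZ[w]/(\Phi_9(w))$. Hence we have $T_\varphi\cong\Res_{L/F}S$. This isomorphism identifies $Z$ with the subgroup $\mu_3$ of scalars. By Shapiro's lemma, $H^2(F,Z)\to H^2(F,T_\varphi)$ is identified up to sign with the composite map
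\[H^2(F,\mu_3)\to H^2(L,\mu_3)\to H^2(L,S).\]
The exact sequence
\[1\to\mu_3\to S\to(\Res_{K/L}\Gm)/\Gm\to1\]
shows that the kernel of the second map is $\Br(K/L)$. This group contains $\alpha_L$. Lemma \ref{lem:torus} now implies the assertion.
\end{proof}

\end{document}
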